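\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\KK}{\mathbb K}
\newcommand{\eu}{\mathsf e}
\newcommand{\sP}{\mathsf P}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\fix}{\mathrm{fix}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
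\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Punctual quot-schemes from one vanishing residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bojko computed the virtual classes of punctual quot-schemes on surfaces, and conditionally on Calabi--Yau fourfolds, using Joyce's wall-crossing and vertex algebras. We derive his formulae from the vanishing of one residue on the quot-scheme of $E\oplus L$, where $L$ is a line bundle. The argument gives
\begin{enumerate}
\item the closed formula for descendant integrals, for every torsion-free sheaf $E$ on every smooth projective surface,
\item the dependence of tautological integrals on $E$, and the invariance of the cobordism class,
\item the fourfold formula, without a wall-crossing hypothesis,
\item the Segre--Verlinde symmetries in dimensions two and four.
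\end{enumerate}
For surfaces, the only geometric tools are virtual localization and Riemann--Roch.
\end{abstract}

\begin{center}\small
\begin{tabular}{p{2.6cm}p{11.5cm}}
$\KK$ & The coefficient field of (co)homology. It has characteristic zero and may contain parameters.\\
$c_i$ & The Chern classes of $Y$, also viewed as homology classes.\\
$\chi(\cA,\cB)$ & $R\pi_*R\mathcal Hom(\cA,\cB)$ or its K-theory class, for $\pi:Y\times B\to B$.\\
$Y^{[k]}$, $\cO_Z$ & The Hilbert scheme of $k$ points and its universal quotient.\\
$\cO_\Delta$ & The family of skyscraper sheaves parametrized by $Y$.\\
$t$, $z$ & The standard character of $T=\mathbb C^*$ and its first Chern class.\\
$\eu$ & The equivariant Euler class.\\
$[z^j]$, $\Res_z$ & The coefficients of $z^j$ and of $z^{-1}$.
\end{tabular}
\end{center}

\section{Introduction}

\subsection{Background}
Let $Y$ be a connected smooth complex projective variety of dimension $d$, and $E$ a sheaf of rank $e\geq1$ on it. The scheme $Q_n=\Quot_Y(E,n)$ of length $n$ quotients carries a universal sequence $0\to\cI\to E\to\cF\to0$. It has a virtual class $[Q_n]^\vir\in H_{2en}(Q_n)$ in the following two situations.
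\begin{itemize}
\item $Y=S$ is a surface and $E$ is torsion-free. At each point $\Ext^2(I,F)=\Hom(F,I\otimes K_S)^*=0$, so the standard obstruction theory is perfect, with
\[T^\vir=\chi(\cI,\cF)=\chi(E,\cF)-\chi(\cF,\cF).\]
\item $Y=X$ is a fourfold with $K_X\cong\cO_X$, and $E$ is a simple vector bundle with $\Ext^1(E,E)=\Ext^2(E,E)=0$.\footnote{The vanishing of $\Ext^2(E,E)$ is implicit in \cite{Boj}: it is equivalent to the virtual dimension being $en$, as stated there.} By the trace and Serre duality, $H^i(\cO_X)=0$ for $i=1,2,3$. The virtual class is that of Oh--Thomas \cite{OT} for the trace-free complex $\chi(\cI,\cI)_0$, and it depends on an orientation. Here
\[T^\vir=\chi(E,\cF)+\chi(E,\cF)^\vee-\chi(\cF,\cF).\]
\end{itemize}
A \emph{descendant} of $\cF$ is a class $\pi_*(\ch_m(\cF)\,v)$ with $v\in H^*(Y)$. For a polynomial $\Phi(\cF)$ in descendants we put
\[\langle\Phi\rangle_n=\int_{[Q_n]^\vir}\Phi(\cF),\]
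and we treat series degree by degree. Bojko \cite[Thm.~4.4]{Boj} found a closed formula for these integrals, and deduced from it how tautological integrals depend on $E$ \cite[Thms.~1.1, 1.2]{Boj}. We give a short proof of these results.

\subsection{The method}
The proof in \cite{Boj} starts from Joyce's wall-crossing theorem \cite{Joy}. It verifies the hypotheses for a category of pairs and then evaluates iterated brackets in a lattice vertex algebra.

We instead localize one equivariant integral over $\Quot_Y(E\oplus tL,n)$. This integral is a polynomial in $z$, so its residue vanishes. One fixed component contributes $-n\langle\Phi\rangle_n$. The others involve a smaller $Q_{n-k}$ and a \emph{curve} class on $Y^{[k]}$, which can be traded for a curve class on $Y$. In the resulting recursion, points moving on curves interact at most in pairs, so the solution is an exponential.

\subsection{Surfaces}
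An invertible series $f\in\KK[[z]]$ defines a multiplicative characteristic class. If $T$ acts trivially on a K-theory class $U$, then
\begin{equation}\label{mult}
f(tU)=f(z)^{\rk U}\exp\sum_{m>0}(\log f)^{(m)}(z)\,\ch_m(U).
\end{equation}
The same formula with $f(z)=z$ gives $\eu(tU)$. For a topological class $\alpha\in K^0(Y)$ of rank $a$ and invertible series $f,g$, set $\alpha^{[n]}=\pi_*(\alpha\otimes\cF)$ and
\[Z_E(f,g,\alpha;q)=\sum_{n\geq0}q^n\big\langle f(\alpha^{[n]})\,g(T^\vir)\big\rangle_n.\]

\begin{theorem}\label{cob}
For every torsion-free sheaf $E$ of rank $e$ on $S$, the schemes $\Quot_S(E,n)$ and $\Quot_S(\cO_S^{e},n)$ have the same virtual Chern numbers.
\end{theorem}

These numbers determine the virtual cobordism class \cite[Thm.~0.1]{Shen} and include the virtual Euler characteristic. Theorem \ref{cob} follows from the next statement.

\begin{theorem}\label{ratio}
Let $E$ be torsion-free of rank $e$ on $S$, and let $H_1,\dots,H_e$ be the Newton--Puiseux solutions of $H^e=qf(H)^ag(H)^e$. Then
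\[\frac{Z_E(f,g,\alpha;q)}{Z_{\cO_S^e}(f,g,\alpha;q)}=\prod_{i=1}^e\left(\frac{f(H_i)}{f(0)}\right)^{a\,c_1(E)\cdot c_1/e}.\]
\end{theorem}

\subsection{The general formula and Calabi--Yau fourfolds}
By a \emph{multiplicative insertion} we mean
\begin{equation}\label{Psi}
\Psi(\cF)=\psi_0^{\,n}\exp\sum_{m>0}\big\{\pi_*(\ch(\cF)\,\psi_m)\big\}_{2m}.
\end{equation}
Here $n$ is the length of $\cF$, $\psi_0\in\KK^*$, $\psi_m\in H^{\mathrm{even}}(Y)$, and the braces select the part of degree $2m$. Such a $\Psi$ turns sums into products. By Riemann--Roch, $f(\alpha^{[n]})$ is an example. Given $\Psi$ and an invertible series $h$, put
\[\sP(z)=\frac{\Psi(t\cO_\Delta)}{\eu(tE^\vee)}\in H^*(Y)((z)),\qquad
\kappa(x)=\frac1{x^2}+\frac12\frac{d^2}{dx^2}\log\big(h(x)h(-x)\big),\]
where $E^\vee$ is the derived dual. Let $P(z)$ be the $H^0(Y)$-component of $\sP(z)$. Expanding in nonnegative powers of $w$, define
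\[B_{kl}=\Res_w\Res_z\,P(z)^kP(w)^l\,\kappa(z-w).\]

\begin{theorem}\label{main}
Let $\gamma_k=c_1$ if $Y=S$, and $\gamma_k=\sigma_2(k)\,c_3$ if $Y=X$, where $\sigma_2(k)=\sum_{j\mid k}j^2$. Then
\begin{equation}\label{master}
\log\sum_{n\geq0}q^n\Big\langle\Psi(\cF)\,h\big({-\chi(\cF,\cF)}\big)\Big\rangle_n
=\sum_{k>0}\frac{q^k}{k^2}\Res_z\int_{\gamma_k}\sP(z)^k-c_1^2\sum_{k,l>0}\frac{q^{k+l}}{kl}B_{kl}.
\end{equation}
For $Y=X$ the last sum is absent, and the orientations are those of \S\ref{orient}, normalized in \S\ref{constants}.
\end{theorem}

The case $h=1$ is \cite[Thm.~4.4]{Boj}, as we spell out in \S\ref{vfc}. On $X$ we construct the orientations directly and do not compare them with the gauge-theoretic ones of \cite{Boj}. Since $Q_n$ is connected, the choice affects only the overall sign of $[Q_n]^\vir$. We do not revisit the results of \cite{Boj} on curves or on rationality.

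\subsection*{Related works}
Oprea--Pandharipande \cite{OP} and Arbesfeld--Johnson--Lim--Oprea--Pandharipande \cite{AJLOP} treated trivial $E$ on surfaces. The closest earlier approach without wall-crossing is Stark's \cite{Sta}, for locally free $E$. It combines cosection localization, a comparison of virtual classes under embeddings of quot-schemes, torus localization and the universality theorem of \cite{EGL}, and it takes the series for trivial $E$ from \cite{OP,AJLOP}. Of these ingredients we keep only torus localization. Torsion-free sheaves and odd cohomology need no separate argument.

Extracting relations from a master space is an established idea. Ours is modelled on the spaces with two framings of Mochizuki \cite{Moc} and Joyce \cite[\S9]{Joy}, and Marian--Oprea--Pandharipande \cite{MOP} already obtained recursions by localizing on quot-schemes. What we add is that one such relation determines $\langle\Phi\rangle_n$ and can be solved by hand. Lemma \ref{curve} is close to Lehn's formula for tautological Chern classes \cite{Lehn}, and its proof borrows the restriction to curves from \cite{OP}.

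For fourfolds, Bojko--Kuhn--Liu--Thimm \cite{BKLT} have now proved a general wall-crossing theorem. They apply it to Hilbert schemes, but leave its hypotheses for quot-schemes unverified \cite[\S1.2.4]{BKLT}. We do not use that theorem. We do take from \cite{KLT,BKLT} the idea of passing to an affine bundle, and we carry it out in Appendix \ref{app}. Fixing the constants on $X$ from Park's result \cite{Park} is an idea of \cite{Boj2}.

\section{Geometric input}

\subsection{Localization}
Take $L=\cO_S$ on $S$, and let $L$ be a sufficiently negative line bundle on $X$. The torus $T$ acts on $M=\Quot_Y(E\oplus tL,n)$. A family of subsheaves is fixed exactly when it splits into weight spaces. So the fixed locus is the disjoint union of the schemes
\[\iota_k:M_k=Y^{[k]}\times Q_{n-k}\hookrightarrow M,\qquad 0\leq k\leq n.\]
The universal quotient $\cF_M$ restricts to $t\cG\oplus\cF$ on $M_k$, where $\cG=L\otimes\cO_Z$. Set
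\[\theta(\cA,\cB)=\begin{cases}\chi(\cB,\cA)+\chi(\cA,\cB)&\text{if }Y=S,\\ \chi(\cB,\cA)&\text{if }Y=X,\end{cases}
\qquad N_k=\chi(E,t\cG)+\chi(tL,\cF)-\theta(t\cG,\cF).\]

\begin{proposition}\label{loc}
There is a class $[M]^\vir\in H^T_*(M)$ such that, after inverting $z$,
\[[M]^\vir=\sum_{k=0}^n\iota_{k*}\frac{[Y^{[k]}]^\vir\times[Q_{n-k}]^\vir}{\eu(N_k)}.\]
\end{proposition}

\begin{proof}
Let $Y=S$. The sheaf $E\oplus L$ is torsion-free, so $M$ has an equivariant perfect obstruction theory with tangent complex $\chi(\cI_M,\cF_M)$. On $M_k$, its fixed part is the sum of the theories of the two factors, and its moving part is $N_k$. The claim is therefore the formula $[M]^\vir=\iota_*\big([M^T]^\vir/\eu(N^\vir)\big)$ of Graber--Pandharipande \cite{GP}. The case $Y=X$ is proved in Appendix \ref{app}.
\end{proof}

\subsection{A curve class on the Hilbert scheme}
For $k\geq1$ and $v\in H^*(Y)$ define
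\[\beta_k=c_{k-1}(\cO^{[k]})\cap[Y^{[k]}]^\vir\in H_2(Y^{[k]}),\qquad \mu(v)=\pi_*\big(\ch_d(\cO_Z)\,v\big).\]
The map $\mu$ preserves degrees, and $\mu(1)=k$.

\begin{lemma}\label{curve}
There is an algebraic class $\gamma_k\in H_2(Y)$ such that
\[\int_{\beta_k}\mu(v_1)\cdots\mu(v_s)=\frac1k\int_{\gamma_k}(kv_1)\cdots(kv_s)\qquad\text{for all }v_i\in H^*(Y).\]
For $Y=S$ it is $\gamma_k=c_1$.
\end{lemma}

\begin{proof}
Since $H^1(X)=0$, on $X$ we simply define $\gamma_k$ by $\int_{\gamma_k}v=\int_{\beta_k}\mu(v)$ for $v\in H^2(X)$. We compute it in \S\ref{constants}.

The scheme $S^{[k]}$ is smooth, with obstruction spaces $\Ext^2(\cO_Z,\cO_Z)=H^0(K_S|_Z)^*$. Hence $[S^{[k]}]^\vir=(-1)^kc_k(K_S^{[k]})\cap[S^{[k]}]$. It suffices to prove that every line bundle $A$ satisfies
\begin{equation}\label{A}
\int_{S^{[k]}}c_k(A^{[k]})\,c_{k-1}(\cO^{[k]})\prod_i\mu(v_i)=\frac{(-1)^{k-1}}k\int_Sc_1(A)\prod_i(kv_i).
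\end{equation}
By Riemann--Roch both sides are polynomial in $c_1(A)$. Twisting by large powers of an ample bundle, we may thus assume $A=\cO(C)$ for a smooth curve $C$. Its equation gives a section of $A^{[k]}$ with zero scheme $C^{[k]}$, so $c_k(A^{[k]})$ is the class of $C^{[k]}$.

Pull back along the map $C^k\to C^{[k]}$, which has degree $k!$. The class $\mu(v)$ becomes $\sum_j\mathrm{pr}_j^*v$. Adding the points one at a time filters $\cO^{[k]}$ by the line bundles $\cO(-\sum_{i<j}\Delta_{ij})$, for $j=1,\dots,k$. Therefore $c_{k-1}(\cO^{[k]})$ becomes
\[\prod_{j=2}^k\Big(-\sum_{i<j}\Delta_{ij}\Big)=(-1)^{k-1}(k-1)!\,[\text{small diagonal}].\]
On the small diagonal $\mu(v)$ restricts to $kv$, which proves \eqref{A}.
\end{proof}

\begin{lemma}\label{replace}
Let $\Theta(t\cG)$ be a Laurent polynomial in $z$ whose coefficients are polynomials in the descendants of $\cG$. Suppose that multiplying $\ch(\cG)$ by $\exp(\delta)$, for a degree two class $\delta$ on the base, has the same effect on $\Theta$ as $z\mapsto z+\delta$. Then
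\[\Res_z\int_{\beta_k}\Theta(t\cG)=\frac1k\Res_z\int_{\gamma_k}\Theta(kt\cO_\Delta).\]
\end{lemma}

\begin{proof}
Both cycles are rational combinations of images of smooth connected curves $B$. On $Y\times B$, each of the families $\cG$ and $k\cO_\Delta$ has a Chern character of the form
\[\zeta+\mathrm{pt}\times\delta=\exp(\delta/k)\,\zeta,\qquad\delta\in H^2(B),\]
where $\zeta$ is the class of its support cycle, a curve of degree $k$ over $B$. Translating $z$ by $\delta/k$ adds a total derivative and does not change the residue. So we may replace the two Chern characters by $\ch_d(\cO_Z)$ and $k[\Delta]$. Their descendants are $\mu(v)$ and $kv$, and Lemma \ref{curve} applies.
\end{proof}

\section{A recursion for quot-schemes}

\begin{proposition}\label{rec}
For every polynomial $\Phi$ in descendants and every $n\geq1$,
\[n\langle\Phi\rangle_n=\sum_{k=1}^n\frac1k\Res_z\int_{\gamma_k}\left\langle\Phi(\cF+kt\cO_\Delta)\,\frac{\eu\big(\theta(kt\cO_\Delta,\cF)\big)}{\eu(tE^\vee)^k}\right\rangle_{n-k}.\]
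\end{proposition}

\begin{proof}
Since $M$ is proper, the integral
\[\int_{[M]^\vir}\Phi(\cF_M)\;c_{n-1}\big(\chi(tL,\cF_M)\big)\]
lies in $\KK[z]$ and has residue zero. We compute this residue with Proposition \ref{loc}. The rank $n$ bundle $\chi(tL,\cF_M)$ restricts on $M_k$ to $\cO^{[k]}\oplus\chi(tL,\cF)$.

For $k=0$ this bundle is $N_0$. If its Chern roots are $x_i-z$, then
\[\frac{c_{n-1}(N_0)}{\eu(N_0)}=\sum_{i=1}^n\frac1{x_i-z}=-\frac nz+O(z^{-2}).\]
As $\Phi(\cF)$ does not involve $z$, the contribution of $M_0$ is $-n\langle\Phi\rangle_n$.

For $k\geq1$, the bundle $\cO^{[k]}$ has the nowhere vanishing section $1$, so $c_k(\cO^{[k]})=0$. The inserted Chern class is therefore $c_{k-1}(\cO^{[k]})\,\eu(\chi(tL,\cF))$. Its second factor cancels against $\eu(N_k)$, and $M_k$ contributes
\[\Res_z\int_{\beta_k}\left\langle\Phi(\cF+t\cG)\,\frac{\eu(\theta(t\cG,\cF))}{\eu(\chi(E,t\cG))}\right\rangle_{n-k}.\]
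By Riemann--Roch and \eqref{mult}, the bracket satisfies the hypothesis of Lemma \ref{replace}. Since $\chi(E,\cO_\Delta)=E^\vee$, the claim follows.
\end{proof}

Each coefficient in $z$ of the new integrand is again a polynomial in the descendants of $\cF$, so the recursion can be iterated. Let $\cA_i=k_it_i\cO_{\Delta_i}$ be parametrized by the $i$th factor of $Y^r$, and put $z_i=c_1(t_i)$. As $\theta$ is biadditive, we obtain
\begin{equation}\label{iter}
\begin{split}
\langle\Phi\rangle_n=\sum_{\substack{k_1+\dots+k_r=n\\k_i>0}}\ &\prod_{i=1}^r\frac1{k_i(k_i+\dots+k_r)}\\
&\cdot\Res_{z_r}\cdots\Res_{z_1}\int_{\gamma_{k_1}\times\dots\times\gamma_{k_r}}\Phi\Big(\sum_i\cA_i\Big)\frac{\prod_{i<j}\eu(\theta(\cA_i,\cA_j))}{\prod_i\eu(t_iE^\vee)^{k_i}}.
\end{split}
\end{equation}
The factor indexed by $i<j$ is expanded in nonnegative powers of $z_j$.

\section{Computing invariants}

\subsection{Solving the recursion}
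We prove \eqref{master} with the classes $\gamma_k$ of Lemma \ref{curve}. Take $\Phi=\Psi(\cF)\,h(-\chi(\cF,\cF))$ in \eqref{iter}. The integrand is then $\prod_i\sP(z_i)^{k_i}$ times multiplicative classes of the $\chi(\cA_i,\cA_j)$.

For $i\neq j$, the class $\chi(\cO_{\Delta_i},\cO_{\Delta_j})$ comes from two factors of $Y^r$. By Riemann--Roch, its Chern character is the diagonal class $\Delta_{ij}$ plus terms of degree greater than $2d$. Only degrees at most four survive on a product of two curves. For $i=j$ the Chern character also starts in degree at least $2d$, so it vanishes on a curve. On $X$, all these factors therefore equal $1$. On $S$, formula \eqref{mult} and $(\log x)''=-x^{-2}$ reduce the integrand to
\[\prod_i\sP(z_i)^{k_i}\prod_{i<j}\Big(1-2k_ik_j\,\kappa(z_i-z_j)\,\Delta_{ij}\Big).\]

Expand the last product. Two diagonals with a common index give a class of degree eight on a product of three curves, which vanishes. So only partitions of $\{1,\dots,r\}$ into singletons and pairs contribute. On a pair, the diagonal integrates to $c_1^2$, and only the component $P$ of $\sP$ survives. With
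\[a_k=\frac1k\Res_z\int_{\gamma_k}\sP^k,\qquad b_{kl}=-2c_1^2B_{kl}\quad(b_{kl}=0\text{ on }X),\]
we find
\begin{equation}\label{match}
\langle\Phi\rangle_n=\sum_{k_1+\dots+k_r=n}\ \prod_{i=1}^r\frac1{k_i+\dots+k_r}\ \sum_{\text{partitions}}\ \prod_{\{i\}}a_{k_i}\prod_{\{i<j\}}b_{k_ik_j}.
\end{equation}

We claim that $B_{kl}=B_{lk}$. The regular part of $\kappa$ is even, so its contribution is symmetric. The polar part contributes
\begin{equation}\label{polar}
\sum_{j>0}j\,[z^j]P^k\cdot[z^{-j}]P^l.
\end{equation}
Subtracting the same sum with $k$ and $l$ exchanged leaves $\Res_zP^l(P^k)'=\frac k{k+l}\Res_z(P^{k+l})'=0$.

The inner sum in \eqref{match} is thus symmetric in the $k_i$. By induction on $r$, summing $\prod_i(k_i+\dots+k_r)^{-1}$ over all $r!$ orderings gives $(k_1\cdots k_r)^{-1}$. We may therefore replace this weight by $(r!\,k_1\cdots k_r)^{-1}$. The exponential formula for set partitions now gives
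\[\sum_nq^n\langle\Phi\rangle_n=\exp\Big(\sum_k\frac{q^k}ka_k+\frac12\sum_{k,l}\frac{q^{k+l}}{kl}b_{kl}\Big).\]
This is \eqref{master}, and Theorem \ref{main} is proved for surfaces. \qed

\subsection{The classes $\gamma_k$ for $Y=X$}\label{constants}
Apply \eqref{master} to $E=\cO_X$, $h=1$ and $\Psi=c(A^{[n]})$ for a line bundle $A$. Then $\sP=(1+z+c_1(A))/z$, so
\[\sum_nq^n\int_{[X^{[n]}]^\vir}c_n(A^{[n]})=\exp\sum_k\frac{q^k}k\,\gamma_k\cdot c_1(A).\]
Park \cite[Cor.~0.3]{Park} proved that for very ample $A$, each coefficient on the left equals, up to sign, the corresponding coefficient of
\[\prod_{m>0}(1-q^m)^{-m\,c_3\cdot c_1(A)}=\exp\sum_k\frac{q^k}k\,\sigma_2(k)\,c_3\cdot c_1(A).\]
Since $H^2(\cO_X)=0$, very ample classes are Zariski dense in $H^2(X)$. The two coefficients of $q^n$ therefore agree as polynomials on $H^2(X)$, up to a sign $\epsilon_n$.

If $c_3=0$, all $\gamma_k$ vanish. Otherwise $\gamma_1=\epsilon_1c_3$, and comparing the terms of degree $n$ gives $\epsilon_n=\epsilon_1^n$. The orientations of \S\ref{orient} depend on one binary choice, and reversing it multiplies the virtual classes by $(-1)^n$. We make the choice with $\epsilon_1=1$. Then $\gamma_k=\sigma_2(k)c_3$, which completes the proof of Theorem \ref{main}. \qed

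\subsection{The virtual classes}\label{vfc}
Take $h=1$, $\psi_0=1$ and $\psi_m=(m-1)!\,(y_m+u_m+\cdots)$ in \eqref{Psi}, with $y_m\in H^0(Y)$ and $u_m\in H^2(Y)$. These are the coordinates in which \cite{Boj} records $[Q_n]^\vir$ as the polynomial $\langle\Psi\rangle_n$. We have $\ch(\cO_\Delta)=[\Delta](1-c_1/2+\cdots)$. After the translation $z\mapsto z+c_1/2$, which preserves residues,
\[\sP\equiv z^{-e}\exp\Big(\sum_m\frac{y_m}mz^m\Big)\Big(1+\sum_mu_mz^{m-1}+\frac{c_1(E)-\frac e2c_1}z\Big)\mod H^{>2}(Y).\]
Put $W_{k,j}=[z^{ek+j}]\exp\big(k\sum_my_mz^m/m\big)$. Then \eqref{master} and \eqref{polar} give
\[\log\sum_nq^n\langle\Psi\rangle_n=\sum_{k>0}\frac{q^k}k\,\gamma_k\cdot\Big(\big(c_1(E)-\tfrac e2c_1\big)W_{k,0}+\sum_{m>0}u_mW_{k,-m}\Big)-c_1^2\sum_{j,k,l>0}\frac{j\,q^{k+l}}{kl}W_{k,j}W_{l,-j}.\]
This is the formula of \cite[Thm.~4.4]{Boj}.\footnote{For surfaces, the term $W_{k,0}$ is printed there with the opposite sign. The sign above is the one used later in \cite[\S4.3]{Boj}. It is confirmed by $n=e=1$, where for a line bundle $E$ one has $[Q_1]^\vir=c_1$ and $\cF=E\otimes\cO_\Delta$.} On $X$ it is written there with $(-1)^eq$ in place of $q$, which is a change of orientations.

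\subsection{Tautological integrals}
On $S$, take $\Psi=f(\alpha^{[n]})\,g(\chi(E,\cF))$ and $h=g$. Then $P=f^ag^e/z^e$. Set $\lambda=c_1(\alpha)+\frac aec_1(E)$. Modulo $H^{>2}(Y)$, formula \eqref{mult} gives
\[\sP\equiv P\Big(1+c_1(\alpha)\frac{f'}f-c_1(E)\Big(\frac{g'}g-\frac1z\Big)\Big)=P\Big(1+\lambda\frac{f'}f\Big)-\frac{c_1(E)}eP'.\]
Since $\Res_zP^{k-1}P'=0$, Theorem \ref{main} becomes
\begin{equation}\label{taut}
\log Z_E(f,g,\alpha;q)=\sum_{k>0}\frac{q^k}k\,(\gamma_k\cdot\lambda)\Res_z\Big(P^k\frac{f'}f\Big)-c_1^2\sum_{k,l>0}\frac{q^{k+l}}{kl}B_{kl}.
\end{equation}
The same formula holds on $X$, with $g(z)g(-z)$ in place of $g(z)$ in $P$.

\section{Symmetries}

\subsection{Dependence on $E$}
\begin{proof}[Proof of Theorem \ref{ratio}]
For fixed rank, $E$ enters \eqref{taut} only through $\lambda$. So the logarithm of the ratio is
\[\frac{a\,c_1(E)\cdot c_1}e\sum_{k>0}\frac{q^k}k\Res_z(P^k\varphi'),\qquad\text{where }\varphi=\log\frac f{f(0)}.\]
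We evaluate the sum by the classical proof of Lagrange inversion. Weierstrass preparation gives $z^e-qf^ag^e=U\prod_i(z-H_i)$ with $U\in1+q\KK[[q,z]]$. Divide by $z^e$ and take logarithms in $\KK((z))[[q]]$:
\[\sum_{k>0}\frac{q^k}kP^k=-\log U+\sum_{i=1}^e\sum_{j>0}\frac{H_i^j}{jz^j}.\]
Multiplying by $\varphi'$ and taking the residue gives $\sum_i\varphi(H_i)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cob}]
In Theorem \ref{ratio} take $f=1$ and $g=\exp\sum_mx_mz^m/m!$ with indeterminates $x_m$. The ratio is $1$, and $g(T^\vir)=\exp\sum_mx_m\ch_m(T^\vir)$. Now compare coefficients of monomials in the $x_m$.
\end{proof}

\subsection{Segre--Verlinde duality}
The Segre series is $S_{E,\alpha}(q)=Z_E\big(\frac1{1+z},1,\alpha;q\big)$. The Verlinde series $V_{E,\alpha}(q)$ collects the holomorphic Euler characteristics of $\cO^\vir\otimes\det\alpha^{[n]}$. On $X$, as in \cite{Boj}, $\cO^\vir$ means the twisted virtual structure sheaf of \cite{OT} times $(\det\chi(E,\cF))^{1/2}$.

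\begin{corollary}
For $Y=S,X$ we have $V_{E,\alpha}(q)=S_{E,\alpha}((-1)^eq)$. If $E'$ is a second sheaf satisfying our hypotheses, then $V_{E,E'}=V_{E',E}$.
\end{corollary}

\begin{proof}
By virtual Riemann--Roch \cite{FG,OT}, the virtual structure sheaf on $S$ contributes $\mathrm{td}(T^\vir)$, and the twisted one on $X$ contributes $\sqrt{\mathrm{td}}(T^\vir)$. In both cases $V_{E,\alpha}$ is given by \eqref{taut} with $f=\exp(z)$ and $P=f^a(1-\exp(-z))^{-e}$. Substitute $u=\exp(-z)-1$ and $v=\exp(-w)-1$. Then
\[f=\frac1{1+u},\qquad P=(-u)^{-e}(1+u)^{-a},\qquad\text{and on $S$}\quad\kappa(z-w)\,dz\,dw=\frac{du\,dv}{(u-v)^2}.\]
These are the data of $S_{E,\alpha}((-1)^eq)$, and residues are invariant under the substitution.

Now let $\alpha=E'$, of rank $a$. The first sum in \eqref{taut} is symmetric in $E$ and $E'$ because
\[\lambda\Res(P^k\,d\log f)=\Big(\frac{c_1(E)}e+\frac{c_1(E')}a\Big)\frac{ea}{e+a}\binom{(e+a)k}{ek}.\]
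For the second sum, write $P^k=R_k+\widetilde R_k$ as the sum of its principal parts at $0$ and $-1$. By \eqref{polar} and the residue theorem, $B_{kl}=\Res_{u=0}R_l\,d\widetilde R_k=\Res_{u=-1}\widetilde R_k\,dR_l$. The involution $u\mapsto-1-u$ identifies this with $B_{lk}$ for the exchanged ranks.
\end{proof}

\appendix
\section{Localization on fourfolds}\label{app}
We prove Proposition \ref{loc} for $Y=X$, using two foundational results.
\begin{enumerate}
\item[(a)] The stack $\mathfrak M$ of coherent sheaves on $X$, with universal sheaf $\cI$, has the obstruction theory $\EE=\chi(\cI,\cI)[3]\cong\EE^\vee[2]$, of amplitude $[-3,1]$. By \cite{PTVV} and \cite[Thm.~2.10]{BBBJ}, it has smooth charts cut out by isotropic sections of orthogonal bundles, and these bundles are the middle terms of self-dual resolutions of $\EE$. In particular, its intrinsic normal cone is isotropic.
\item[(b)] Let a quasi-projective $T$-scheme $J$ have an equivariant oriented self-dual obstruction theory, resolved as $B\to W\to B^*$, with $W$ of even rank and with isotropic cone $C\subset W$. Then $[J]^\vir=\sqrt{0_W^!}\,[C]$ satisfies
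\[[J]^\vir=\iota_*\Big([J^T]^\vir\cap\frac{\sqrt\eu(W^\mov)}{\eu(B^\mov)}\Big),\]
provided the orientations of $W^\fix$ and $W^\mov$ multiply to that of $W$ \cite[Thm.~7.1]{OT}, \cite[Prop.~A.5]{Park}. The operator $\sqrt{0^!}$ is compatible with flat pullback and products. For a positive maximal isotropic $\Lambda\subset W$ one has $\sqrt\eu(W)=\eu(\Lambda)$ \cite[\S3]{OT}.
\end{enumerate}

\subsection{An affine model}
In this subsection and the next, $V$ is any of $E$, $L$ and $E\oplus tL$, and $M=\Quot_X(V,n)$. As $L$ is sufficiently negative, $\Ext^i(V,V)=0$ for $i=1,2,3$. At a point $0\to I\to V\to F\to0$ we have $\Ext^i(F,V)=0$ for $i<4$. Hence
\begin{equation}\label{ext}
\Hom(I,V)=\End V,\qquad\Ext^1(I,V)=\Ext^2(I,V)=0.
\end{equation}
So $I\mapsto[I]$ is a smooth map $M\to\mathfrak M$, with relative tangent spaces $\End V$.

Embed $M$ equivariantly in a projective space. Following Jouanolou, let $J$ parametrize pairs of a point of $M$ and a hyperplane missing it. Then $J$ is affine, and both $p:J\to M$ and $J^T\to M^T$ are affine bundles. The composite $u:J\to\mathfrak M$ is smooth.

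Equivariant vector bundles on $J$ are projective objects. We can therefore represent $u^*\EE$ by bundles $\cE^{-3}\to\dots\to\cE^1$, and its duality by a symmetric chain map $s$. We can also lift the surjection $\Omega_u\to h^1(u^*\mathbb L_{\mathfrak M})=h^1(u^*\EE)$ to a map $\delta:\Omega_u\to\cE^1$. Using $\delta$ and $\delta^*s$ as the new differentials, form
\[\EE_J=\big[\cE^{-3}\to\cE^{-2}\oplus T_u\to\cE^{-1}\to\cE^0\oplus\Omega_u\to\cE^1\big].\]
The map $s$ and the pairing of $T_u$ with $\Omega_u$ make this complex self-dual. Its last map is onto, so it has amplitude $[-2,0]$.

By the five lemma, the cone of $\Omega_u[-1]\to u^*\EE$ is an obstruction theory for $J$. So is $\EE_J$, since its projection to that cone is an isomorphism on $h^0$ and $h^{-1}$. The added terms do not affect the quadratic form in degree $-1$. The intrinsic normal cone of $J$ maps to that of $\mathfrak M$, so it is isotropic by (a). Finally, $\chi(V,V)=\End V+(\End V)^*$ gives, in K-theory,
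\begin{equation}\label{class}
\EE_J^\vee=\chi(V,\cF_M)+\chi(V,\cF_M)^\vee-\chi(\cF_M,\cF_M)+T_p+T_p^\vee.
\end{equation}

\subsection{Orientations}\label{orient}
For any family of perfect complexes on $X$, the orientations of its Serre pairing form a double cover of the base. The complexes $\EE$, $\EE_J$ and the trace-free part of $\EE$ differ by hyperbolic terms, so they define the same cover.

Where $F$ is supported at $n$ distinct points $x_i$, the schemes $M$ and $J$ are smooth. There $C\subset W$ is an isotropic subbundle, and orienting $W$ amounts to orienting $C^\perp/C=\Ext^2(I,I)$. By \eqref{ext}, composition with the extension class $\eta\in\Ext^1(F,I)$ gives isomorphisms
\begin{equation}\label{ob}
\Ext^2(I,I)\cong\Ext^1(I,F)\cong\Ext^2(F,F)=\bigoplus_i\Lambda^2T_{x_i}X.
\end{equation}
They match the quadratic forms up to a fixed sign, because $\tr(\eta\xi\eta\xi)=-\tr(\xi\eta\xi\eta)$. Fix one of the two orientations of $\Lambda^2T_X$, whose structure group $SL_4$ is connected. Its rank is even, so \eqref{ob} acquires a \emph{product orientation} that does not depend on the order of the points.

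We show that it extends over $M$. Consider the support map $\rho:M\to\Sym^nX$. A quotient of length $m+1$ at $x$ arises from one of length $m$ by choosing a point of the projective space $\mathbb P(I\otimes\cO_x)$. By induction the fibres of $\rho$ are connected, and so is $M$.

Along a fibre, scale the map $V\to F$ to zero, and then scale to zero the action on $F$ of local coordinates at each support point. This deforms the family $\cI$ to $V\oplus\bigoplus_i(U_i\otimes\cO_{x_i})[-1]$, for vector bundles $U_i$ on the fibre. The last family is locally constant with connected structure group. Hence the orientation cover is trivial on every fibre.

As $\rho$ is proper with connected fibres, the cover is pulled back from $\Sym^nX$. It is trivial on a dense open subset of this normal variety, and therefore trivial. We give all quot-schemes and Hilbert schemes on $X$ the resulting orientations.

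\subsection{The fixed loci}
Let $V=E\oplus tL$. Pullback along an affine bundle is an isomorphism on equivariant Chow groups, so we can define $[M]^\vir$ by $p^*[M]^\vir=[J]^\vir$. Let $p_k:J_k\to M_k$ be the part of $J^T$ over $M_k$. It is connected. Let $\nu$ be its normal bundle in $p^{-1}(M_k)$.

On $M_k$ the sheaf $\cI$ is a sum of two simple sheaves, and the fixed part of $\EE$ is the sum of their obstruction theories. In $\EE_J^\fix$, their trace parts cancel against the scalars in $\End V$ and their duals. What remains is the pullback of the two trace-free theories, plus $T_{p_k}[2]\oplus\Omega_{p_k}$. The orthogonal bundle and the cone are thus pulled back from $M_k$. With the product orientation on $W^\fix$, we get
\[[J_k]^\vir=p_k^*\big([X^{[k]}]^\vir\times[Q_{n-k}]^\vir\big).\]

By \eqref{class}, the moving part of $\EE_J^\vee$ is $(N_k+\nu)+(N_k+\nu)^\vee$. Write $+$ for positive weight parts. Then $W^+$ is maximal isotropic in $W^\mov$, and $D=B^\mov-W^+-N_k-\nu$ satisfies $D+D^\vee=0$. Hence $D=D^+-(D^+)^\vee$ and $\eu(D)=\pm1$. It follows that
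\[\eu(B^\mov)/\sqrt\eu(W^\mov)=\pm\,\eu(N_k)\,\eu(\nu).\]
We read off the sign at a point of $J_k$ where the support consists of $n$ distinct points. There \eqref{ob} has weight zero, so $C^\mov$ is maximal isotropic in $W^\mov$. It is positive, because $W$ and $W^\fix$ both carry the product orientation. The left side is then $\eu(B^\mov-C^\mov)$, the Euler class of the moving tangent space of $J$. That space is $N_k+\nu$, so the sign is $+$.

For the inclusion $j:J_k\to p^{-1}(M_k)$, the self-intersection formula gives $j_*\big(p_k^*\xi/\eu(\nu)\big)=p^*\xi$ for every class $\xi$ on $M_k$. So the formula in (b) is the image under $p^*$ of the formula in Proposition \ref{loc}. Since $p^*$ is injective, the proposition follows. \qed

\end{document}
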